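\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\nz}{\smallsetminus\{0\}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Zero-one laws and\\ Poissonian pair correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace*{-8ex}

\begin{abstract}
Let $(a_n)$ be any sequence of integers and let $d\ge2$. We prove that the set of $\alpha\in\T^d$ for which $(a_n\alpha)$ has Poissonian pair correlations has measure zero or one. This holds for every norm on $\R^d$, and the answer is the same for all norms. Nothing is assumed about the growth or the additive energy of the sequence. The main tool is a `radial fibering principle', which recognises Lebesgue measure from its values on long thin images of a single convex body. In dimension one the zero-one law remains open, but we show that Poissonian pair correlations at almost every point of one interval force them almost everywhere.
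\end{abstract}

\textit{Keywords}: Zero-one laws, Poissonian pair correlations, metric number theory

\textit{Subject classification}: 11K06, 11J71, 11J83, 37A17

\section{Introduction}

The metric theory of pair correlations studies how the differences of the points $a_1\alpha,\dots,a_N\alpha$ are distributed on the scale of their mean spacing. Here $(a_n)$ is a fixed sequence of integers and $\alpha$ is a typical point of the torus $\T^d=\R^d/\Z^d$. The distribution is recorded by the measure on $\R^d$ given by
$$
\rho_N^\alpha(B):=\frac1N\,\#\Big\{(i,j,p):\ 1\le i\ne j\le N,\ p\in\Z^d,\ N^{1/d}\big((a_i-a_j)\alpha-p\big)\in B\Big\}.
$$
Throughout, $K$ is the closed unit ball of a norm on $\R^d$, and $\lambda$ is Lebesgue measure on the space at hand. For fixed $s$ and large $N$, the number $N\rho^\alpha_N(sK)$ counts the ordered pairs among the first $N$ points whose distance is at most $sN^{-1/d}$. The sequence $(a_n\alpha)$ has \emph{Poissonian pair correlations} with respect to the norm if $\alpha$ lies in
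$$
\cP_d(K):=\Big\{\alpha\in\T^d:\ \lim_{N\to\infty}\rho_N^\alpha(sK)=\lambda(sK)\ \text{ for all }s>0\Big\}.
$$
It is enough to test rational $s$, so this is a Borel set. When $d=1$ the norm is immaterial, and we write $\cP_1$. The study of $\cP_1$ goes back to Rudnick \& Sarnak \cite{RS}. In higher dimensions the notion was introduced by Hinrichs, Kaltenb\"ock, Larcher, Stockinger \& Ullrich \cite{HKLSU} for the supremum norm and by Steinerberger \cite{St} for the Euclidean norm. The metric theory for $d\ge2$ was begun in \cite{HKLSU}.

This paper is about the following question.

\begin{problem}\label{prob}
Is $\lambda(\cP_d(K))\in\{0,1\}$ for every sequence of integers $(a_n)$?
\end{problem}

\noindent Hauke \& Zafeiropoulos \cite[\S1.2]{HZ} state it for $d=1$ and describe it as a fundamental unanswered question of the subject. We give a positive answer in every dimension $d\ge2$ and for every norm. For $d=1$ we obtain only a partial result.

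\subsection{What is known: energy versus invariance}

Suppose for the moment that $(a_n)$ is strictly increasing. The general results on $\cP_d(K)$ are expressed through the additive energy $E_N$, the number of solutions of $a_i+a_j=a_k+a_l$ with indices at most $N$. Aistleitner, Larcher \& Lewko \cite{ALL} proved that $\lambda(\cP_1)=1$ if $E_N\ll N^{3-\ve}$. Bloom \& Walker \cite{BW} relaxed this to $E_N\ll N^3(\log N)^{-C}$ for a suitable constant $C$. At the other extreme, suppose that $E_N\gg N^3$ for infinitely many $N$. Bourgain showed in the appendix to \cite{ALL} that the complement of $\cP_1$ then has positive measure. Lachmann \& Technau \cite{LT} improved this to full measure, and Larcher \& Stockinger \cite{LS} showed that $\cP_1$ is empty. The analogues of the results of \cite{BW} and \cite{LS} for the supremum norm in $\R^d$ are in \cite{HKLSU}.

These results leave a gap, in which the energy does not decide the matter. Walker \cite{W} proved that $\lambda(\cP_1)=0$ for the primes, while Aistleitner, Lachmann \& Technau \cite{ALT} found sequences of larger energy with $\lambda(\cP_1)=1$. So one would like an argument which does not have to compute the measure.

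The classical zero-one laws of Cassels \cite{C} and Gallagher \cite{G} are of this kind. They come from invariance under ergodic transformations. To see how far invariance goes here, let
$$
\cP_d^*:=\{\alpha\in\T^d:\ \rho_N^\alpha\to\lambda\ \text{ vaguely}\}.
$$
Thus $\alpha\in\cP_d^*$ means that $\rho_N^\alpha(B)\to\lambda(B)$ for every bounded Borel set $B$ with null boundary. Test sets of general shape are used by Marklof \cite[Appendix A]{Ma}. The set $\cP^*_d$ is Borel, and $\cP_d^*\subset\cP_d(K)$. Directly from the definition,
\begin{equation}\label{equi}
\rho_N^{\gamma\alpha}(B)=\rho_N^\alpha(\gamma^{-1}B)\qquad\text{for all }\gamma\in\Gamma:=\SL_d(\Z).
\end{equation}
Hence $\cP_d^*$ is $\Gamma$-invariant. This reasoning does not apply to $\cP_d(K)$. Only finitely many elements of $\Gamma$ preserve $K$, and the values of a measure on the dilates of $K$ do not determine its values on the dilates of $\gamma^{-1}K$. Nor does it help that all norms are equivalent, because the definition of $\cP_d(K)$ asks for an exact limit and leaves no room for a constant factor.

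\subsection{Statement of results}

We begin with the solution of Problem~\ref{prob} in higher dimensions.

\begin{theorem}\label{t1}
Let $d\ge2$. For every sequence of integers $(a_n)$ and every norm on $\R^d$,
$$
\lambda(\cP_d(K))\in\{0,1\}.
$$
\end{theorem}

\noindent It is deduced from the next statement, according to which one test shape almost surely controls all the others.

\begin{theorem}\label{t2}
Let $d\ge2$. For every sequence of integers $(a_n)$ and every norm on $\R^d$,
$$
\lambda\big(\cP_d(K)\setminus\cP_d^*\big)=0 .
$$
In particular, $\lambda(\cP_d(K))$ does not depend on the norm.
\end{theorem}

\noindent{\em Remark 1.\ } For dilated integer sequences the definitions of \cite{HKLSU} and \cite{St} therefore agree almost everywhere. A metric theorem for the supremum norm, such as the energy criterion of \cite{HKLSU}, holds automatically for all bounded Borel test sets with null boundary.

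\medskip

Theorem~\ref{t2} rests on a statement about measures on $\R^d$ which involves no arithmetic. We call it the \emph{radial fibering principle} and prove it in \S\ref{radial}. The extension of both theorems to systems of linear forms is given in \S\ref{forms}.

When $d=1$ the group $\Gamma$ is trivial and the method gives nothing. A sieve argument yields the following substitute. We regard $\cP_1$ as a periodic subset of $\R$.

\begin{theorem}\label{t3}
Let $(a_n)$ be any sequence of integers. If there is a rational number $\beta$ such that
\begin{equation}\label{dini}
\int_{\R\setminus\cP_1}\frac{d\alpha}{(\alpha-\beta)^2}<\infty,
\end{equation}
then $\cP_1$ has full measure. In particular, if $\cP_1$ contains almost every point of some non-empty open interval, then it contains almost every real number.
\end{theorem}

\section{Radial Fibering Principle}\label{radial}

Let $d\ge2$ and $G:=\SL_d(\R)$. We write points of $\R^d$ as $z=(x,y)$ with $x\in\R$ and $y\in\R^{d-1}$. Euclidean length is denoted by $|\cdot|$ and open Euclidean balls by $B(\cdot,\cdot)$. For $u\in\R^{d-1}$ and $\delta>0$ put
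$$
T_{u,\delta}(x,y):=(x,\,xu+\delta y)\qquad\text{and}\qquad g_{u,\delta}:=\delta^{-(d-1)/d}\,T_{u,\delta}\in G .
$$
For small $\delta$, the map $T_{u,\delta}$ squeezes a bounded set into a thin needle around the line $\R(1,u)$. We say that a set $\Delta\subset G$ is \emph{dense towards $u$} if for every $h\in G$ there are $\gamma_n\in\Delta$ and $\delta_n\to0$ such that $\gamma_n\,g_{u,\delta_n}\to h$. A measure is \emph{symmetric} if it is invariant under $z\mapsto-z$.

Many symmetric measures agree with $\lambda$ on all the dilates of $K$. For instance, take any suitably normalised even density which depends only on the direction of $z$. The principle says that needles in almost every direction remove this freedom.

\begin{theorem}\label{t4}
Let $\Delta\subset G$ contain the identity and be dense towards almost every $u\in\R^{d-1}$. Let $\rho$ be a symmetric non-negative Radon measure on $\R^d$ such that
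\begin{equation}\label{hyp}
\rho(s\gamma^{-1}K)=\lambda(sK)\qquad\text{for all }s>0\text{ and }\gamma\in\Delta .
\end{equation}
Then $\rho=\lambda$.
\end{theorem}

The proof requires two lemmas. The first splits $\rho$ into fibers along the lines through the origin and shows that thin needles see these fibers. Define
$$
\rho_{u,\delta}(B):=\delta^{1-d}\rho(T_{u,\delta}B).
$$

\begin{lemma}\label{l1}
Let $\rho$ be a non-negative Radon measure on $\R^d$ with $\rho(B(0,r))\ll r^d$ for all $r>0$. Then there is a measurable family of Radon measures $\nu_u$ on $\R$, defined for almost every $u\in\R^{d-1}$, such that $\nu_u(\{0\})=0$ and
\begin{enumerate}
\item[{\rm(i)}] for almost every $u$, we have $\rho_{u,\delta}\to\nu_u\times\lambda$ vaguely as $\delta\to0$;
\item[{\rm(ii)}] for every Borel function $f\ge0$,
$$
\int f\,d\rho\ \ge\ \int\!\!\int f(x,xu)\,|x|^{d-1}\,d\nu_u(x)\,du .
$$
\end{enumerate}
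\end{lemma}

\noindent{\em Proof.} Restrict the measure $|x|^{1-d}\,d\rho(x,y)$ to $\{x\ne0\}$, and let $\sigma$ be its image under $(x,y)\mapsto(x,v):=(x,y/x)$. For $k\in\Z$ let
$$
I_k:=\{x:2^{-k-1}<|x|\le2^{-k}\}\qquad\text{and}\qquad\sigma_k(V):=\sigma(I_k\times V).
$$
The growth condition gives
\begin{equation}\label{shell}
\sigma_k(B(0,R))\ \le\ 2^{(k+1)(d-1)}\rho\big(B(0,(1+R)2^{-k})\big)\ \ll_R\ 2^{-k}.
\end{equation}
Hence $\sigma$ is a Radon measure on $\R\times\R^{d-1}$. Choose a Lebesgue null Borel set $Z\subset\R^{d-1}$ which carries the singular parts of all the $\sigma_k$. Disintegrate the restriction of $\sigma$ to $I_k\times Z^c$ over the second variable, and sum over $k$. This gives measures $\nu_u$ on $\R\nz$ such that the restriction of $\sigma$ to $\R\times Z^c$ is $d\nu_u(x)\,du$. By \eqref{shell}, almost every $\nu_u$ is finite on bounded subsets of $\R$. Part (ii) follows on discarding the mass of $\sigma$ over $Z$.

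We turn to (i). For $\phi\in C_c(\R)$, the absolutely continuous part of the signed measure $V\mapsto\int_{\R\times V}\phi(x)\,d\sigma$ has density $u\mapsto\int\phi\,d\nu_u$. By Lebesgue's differentiation theorem, for almost every $u$ this signed measure differs from $(\int\phi\,d\nu_u)\,\lambda$ by $o(\delta^{d-1})$ in total variation on $B(u,\delta)$. For such $u$,
\begin{equation}\label{diff}
\lim_{\delta\to0}\ \delta^{1-d}\int F\Big(x,\frac{v-u}{\delta}\Big)\,d\sigma(x,v)=\int\!\!\int F(x,w)\,d\nu_u(x)\,dw
\end{equation}
whenever $F(x,w)=\phi(x)\psi(w)$ with $\psi\in C_c(\R^{d-1})$. For each $L\in\N$, let $\phi$ run through a countable uniformly dense set of continuous functions supported in $[-L,L]$. Uniform approximation then shows that, for almost every $u$, \eqref{diff} holds for all $F\in C_c(\R^d)$. If $f\in C_c(\R^d)$ vanishes near the hyperplane $x=0$, we may take $F(x,w)=|x|^{d-1}f(x,xw)$. With this choice \eqref{diff} says that $\int f\,d\rho_{u,\delta}\to\int f\,d(\nu_u\times\lambda)$.

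Since $\nu_u(\{0\})=0$, it remains to show that no mass accumulates on the hyperplane. More precisely, we claim that for almost every $u$ and every $L\in\N$,
\begin{equation}\label{tight}
\lim_{\ve\to0}\ \limsup_{\delta\to0}\ \delta^{1-d}\rho\big(\{(x,y):|x|\le\ve,\ |y-xu|\le L\delta\}\big)=0 .
\end{equation}
The points with $|x|\le2L\delta$ lie in a ball of radius $O_{u,L}(\delta)$ about the origin, so they contribute $O_{u,L}(\delta)$. A point with $x\in I_k$ and $|x|>2L\delta$ satisfies $|y/x-u|<r_k:=2^{k+1}L\delta<1$. For a given $k$, such points contribute at most
$$
\delta^{1-d}\,2^{-k(d-1)}\sigma_k(B(u,r_k))\le(2L)^{d-1}M_k(u),\qquad M_k(u):=\sup_{0<r\le1}\frac{\sigma_k(B(u,r))}{r^{d-1}} .
$$
By the Hardy--Littlewood maximal inequality and \eqref{shell},
$$
\lambda\big(\{u\in B(0,R):M_k(u)>2^{-k/2}\}\big)\ll2^{k/2}\sigma_k(B(0,R+1))\ll_R2^{-k/2}.
$$
The Borel--Cantelli lemma shows that, for almost every $u$, we have $M_k(u)\le2^{-k/2}$ for all large $k$. Only those $k$ with $2^{-k-1}<\ve$ occur in \eqref{tight}, and the claim follows on summing over them. \eop

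The second lemma identifies the fibers. It is a uniqueness statement of Pompeiu type.

\begin{lemma}\label{l2}
Let $\nu$ be a symmetric non-negative Radon measure on $\R$ with $\nu(\{0\})=0$. Suppose that $(\nu\times\lambda)(gK)=\lambda(gK)$ for every real $d\times d$ matrix $g$ with $\det g>0$. Then $\nu=\lambda$.
\end{lemma}

\noindent{\em Proof.} Put $\eta:=\nu-\lambda$. Since $K$ contains a cube centred at the origin, scalar matrices $g$ show that $|\eta|([-r,r])\ll r$ for all $r>0$. For $\xi\in\R^d\nz$ let
$$
\varphi_\xi(t):=|\xi|^{-1}\,\mathrm{vol}_{d-1}\{z\in K:\xi\cdot z=t\}.
$$
This is the density of the image of $\lambda|_K$ under $z\mapsto\xi\cdot z$. As $d\ge2$, there is a matrix $g\in G$ with first row $\xi$. The slice $\{y:(t,y)\in gK\}$ has volume $\varphi_\xi(t)$, so the hypothesis gives $\int\varphi_\xi\,d\eta=0$.

We now smooth $\eta$. Fix an even function $\kappa\in C_c(\R\nz)$ and let
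$$
f(t):=\frac1{|t|}\int\kappa(x/t)\,d\eta(x)\qquad(t\ne0).
$$
The function $f$ is even, bounded and continuous on $\R\nz$. Note that $\varphi_{\tau\xi}(x)=|\tau|^{-1}\varphi_\xi(x/\tau)$. By Fubini's theorem and the substitution $t=x/\tau$,
$$
\int_Kf(\xi\cdot z)\,dz=\int f(t)\varphi_\xi(t)\,dt=\int\kappa(\tau)\Big(\int\varphi_{\tau\xi}\,d\eta\Big)d\tau=0 .
$$
On replacing $\xi$ by $s\xi$ we obtain
\begin{equation}\label{wave}
\int_{sK}f(\xi\cdot z)\,dz=0\qquad\text{for all }s>0\text{ and }\xi\ne0 .
\end{equation}

The next step separates the directions of $z$ in \eqref{wave}. Let $\Phi$ be a smooth even function on the unit sphere $S$, and let $w\in C_c^\infty(\R\nz)$ be even. Then $W(z):=\Phi(z/|z|)\,w(|z|)$ belongs to $C_c^\infty(\R^d)$. For $\omega\in S$, consider the image of the finite measure $\widehat W(\xi)\,d\xi$ under $\xi\mapsto\xi\cdot\omega$. Its inverse Fourier transform is $\tau\mapsto W(\tau\omega)=\Phi(\omega)w(\tau)$, so it equals $\Phi(\omega)\widehat w(t)\,dt$. Thus, for $r>0$,
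$$
\int f(r\,\xi\cdot\omega)\,\widehat W(\xi)\,d\xi=\Phi(\omega)H(r),\qquad\text{where}\quad H(r):=\int f(rt)\,\widehat w(t)\,dt .
$$
The function $H$ is bounded and continuous. Let $R(\omega):=\max\{r:r\omega\in K\}$. Integrating \eqref{wave} against $\widehat W(\xi)\,d\xi$ and using polar coordinates, we find that
$$
\int_S\Phi(\omega)\int_0^{sR(\omega)}H(r)\,r^{d-1}\,dr\,d\omega=0 .
$$
The inner integral is an even continuous function of $\omega$ which does not depend on $\Phi$. It therefore vanishes for all $\omega$ and $s$, and so $H\equiv0$.

In particular $\int f\widehat w=0$ for all even $w\in C_c^\infty(\R\nz)$. The same holds for odd $w$, because $f$ is even. Hence the distribution $\widehat f$ is supported at the origin, and $f$ agrees with a polynomial on $\R\nz$. Being bounded, $f$ is constant, and by \eqref{wave} the constant is zero. Thus $\int\kappa\,d\eta=f(1)=0$ for every even $\kappa\in C_c(\R\nz)$. Since $\eta$ is symmetric and has no atom at the origin, $\eta=0$. \eop

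\subsection{Proof of Theorem~\ref{t4}}

Taking $\gamma$ to be the identity in \eqref{hyp} shows that $\rho(B(0,r))\ll r^d$, so Lemma~\ref{l1} applies. Fix $u$ such that part (i) of that lemma holds and $\Delta$ is dense towards $u$. Write $\rho_u:=\nu_u\times\lambda$. The measures $\rho_{u,\delta}$ are symmetric, and hence so are $\rho_u$ and $\nu_u$.

Let $h\in G$. There are $\gamma_n\in\Delta$ and $\delta_n\to0$ such that $h_n:=(\gamma_ng_{u,\delta_n})^{-1}\to h$. We have $T_{u,\delta_n}h_n=\delta_n^{(d-1)/d}\gamma_n^{-1}$. Therefore, by \eqref{hyp},
$$
\rho_{u,\delta_n}(sh_nK)=\delta_n^{1-d}\,\rho\big(s\,\delta_n^{(d-1)/d}\gamma_n^{-1}K\big)=\lambda(sK)\qquad\text{for all }s>0 .
$$
Given $0<\ve<\frac12$, for all large $n$ we have
$$
(1-\ve)shK\subset sh_nK\subset(1+\ve)shK .
$$
Apply vague convergence to the interior of the set on the left and to the compact set on the right. This gives
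$$
\rho_u\big((1-2\ve)shK\big)\le\lambda(sK)\le\rho_u\big((1+\ve)shK\big).
$$
As $s$ and $\ve$ are arbitrary, $\rho_u(shK)=\lambda(shK)$ for all $s>0$ and $h\in G$. Lemma~\ref{l2} now shows that $\nu_u=\lambda$.

This is true for almost every $u$. By part (ii) of Lemma~\ref{l1} and the substitution $y=xu$, it follows that $\rho\ge\lambda$. The non-negative measure $\rho-\lambda$ vanishes on every dilate of $K$, by \eqref{hyp} with $\gamma$ the identity. Hence $\rho=\lambda$. \eop

\noindent{\em Remark 6.2ex}\hspace{-10em}\phantom{.}

\vspace*{-\baselineskip}

\section{Proof of Theorems~\ref{t1} \& \ref{t2}}

Let $d\ge2$. We shall apply Theorem~\ref{t4} to the set of $\gamma\in\Gamma$ which carry a typical $\alpha$ into $\cP_d(K)$. The scheme of zooming in at a point of differentiability, along group elements supplied by ergodicity, is familiar from proofs of Mostow's rigidity theorem \cite{Mos}.

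We need the classical fact that $\Gamma$ acts ergodically on $\T^d$. A quick proof comes from the cross fibering principle of Beresnevich, Haynes \& Velani \cite[Theorem 3]{BHV}. This states that a measurable subset of a product of two $\sigma$-finite measure spaces is null or full as soon as almost all of its fibers, in each of the two directions, are null or full. Write $\T^d=\T\times\T^{d-1}$. For $n\in\Z^{d-1}$, the group $\Gamma$ contains the maps
$$
(\alpha_1,\alpha')\mapsto(\alpha_1,\alpha'+\alpha_1n)\qquad\text{and}\qquad(\alpha_1,\alpha')\mapsto(\alpha_1+n\cdot\alpha',\alpha').
$$
So almost every fiber of a $\Gamma$-invariant set, in either direction, is invariant under a dense group of translations. Such a fiber is null or full, as required.

\begin{lemma}\label{l3}
Let $P\subset\T^d$ be a Borel set with $\lambda(P)>0$. Then, for almost every $\alpha\in\T^d$, the set
$$
\Delta(\alpha):=\{\gamma\in\Gamma:\gamma\alpha\in P\}
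$$
is dense towards almost every $u\in\R^{d-1}$.
\end{lemma}

\noindent{\em Proof.} We use Moore's ergodicity theorem \cite{Mo}, \cite[\S2.2]{Zi}: if $G$ acts ergodically on a probability space and preserves the measure, then every closed non-compact subgroup of $G$ acts ergodically.

Let $Y$ be the quotient of $G\times\T^d$ by the action $\gamma(g,\alpha)=(\gamma g,\gamma\alpha)$ of $\Gamma$. Since $\Gamma$ is a lattice in $G$, Haar measure induces a probability measure on $Y$. It is preserved by right multiplication by $G$ in the first coordinate. A $G$-invariant function on $Y$ lifts to a $\Gamma$-invariant function of $\alpha$ alone, so this action is ergodic. By Moore's theorem the diagonal matrix $D:=g_{0,1/2}$ acts ergodically on $Y$.

Let $U$ run through a countable base of non-empty open subsets of $G$. The image of each $U\times P$ in $Y$ has positive measure, so almost every forward $D$-orbit visits it infinitely often. It follows that almost every $(g,\alpha)\in G\times\T^d$ has the following property:
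\begin{equation}\label{visit}
\begin{array}{c}
\text{every element of $G$ is the limit of a sequence $\gamma_k\,g\,D^{n_k}$}\\[0.5ex]
\text{with $\gamma_k\in\Delta(\alpha)$ and $n_k\to\infty$.}
\end{array}
\end{equation}
For almost every $g$, the first column of $g$ is proportional to $(1,u)$ for a unique $u=u(g)\in\R^{d-1}$. Then $g=T_{u,1}\,b$, where $b$ is block upper triangular with diagonal blocks of sizes $1$ and $d-1$. The matrix $D^{-n}bD^n$ is obtained from $b$ by multiplying the upper right block by $2^{-n}$, so it converges to some $b_0\in G$. Moreover,
$$
gD^n=g_{u,2^{-n}}\,(D^{-n}bD^n).
$$
If $\gamma_kgD^{n_k}\to hb_0$, then $\gamma_k\,g_{u,2^{-n_k}}\to h$. Thus \eqref{visit} implies that $\Delta(\alpha)$ is dense towards $u(g)$.

By Fubini's theorem, for almost every $\alpha$ this holds for almost every $g$. For fixed $\alpha$, the set of $u$ towards which $\Delta(\alpha)$ is dense is a $G_\delta$ set. Under $g\mapsto u(g)$, the preimage of a set of positive Lebesgue measure has positive Haar measure. The lemma follows. \eop

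We can now prove Theorem~\ref{t2}. Put $P:=\cP_d(K)$. We may assume that $\lambda(P)>0$, since otherwise there is nothing to prove. Let $\alpha\in P$ satisfy the conclusion of Lemma~\ref{l3}. It suffices to show that $\alpha\in\cP_d^*$.

For each $s$ the sequence $\rho_N^\alpha(sK)$ is bounded, so $(\rho_N^\alpha)$ is relatively compact in the vague topology. Let $\rho$ be the limit of any convergent subsequence. The involution $(i,j,p)\mapsto(j,i,-p)$ shows that each $\rho^\alpha_N$ is symmetric, and hence so is $\rho$. If $\gamma\in\Delta(\alpha)$, then by \eqref{equi}
$$
\rho_N^\alpha(s\gamma^{-1}K)=\rho_N^{\gamma\alpha}(sK)\to\lambda(sK)\qquad\text{for all }s>0 .
$$
For $s'>s$, the compact set $s\gamma^{-1}K$ lies in the interior of $s'\gamma^{-1}K$. Therefore
$$
\lambda(sK)\le\rho(s\gamma^{-1}K)\le\lambda(s'K),
$$
and letting $s'\to s$ gives \eqref{hyp} with $\Delta=\Delta(\alpha)$. This set contains the identity because $\alpha\in P$. By Theorem~\ref{t4} we have $\rho=\lambda$. Thus $\lambda$ is the only limit point of $(\rho_N^\alpha)$, which means that $\alpha\in\cP_d^*$. This proves Theorem~\ref{t2}.

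By \eqref{equi} the set $\cP_d^*$ is $\Gamma$-invariant, so by ergodicity its measure is zero or one. Theorem~\ref{t2} shows that $\cP_d(K)$ has the same measure. This proves Theorem~\ref{t1}. \eop

\subsection{A zero-one law for systems of linear forms}\label{forms}

Let $m\ge1$ and let $(a_n)$ now be a sequence of column vectors in $\Z^m$. For a $d\times m$ matrix $X\in\T^{d\times m}$, define $\rho_N^X$ as before, with $X(a_i-a_j)$ in place of $(a_i-a_j)\alpha$. Let $\cP_{d,m}(K)$ and $\cP^*_{d,m}$ be the corresponding subsets of $\T^{d\times m}$.

\begin{theorem}\label{t5}
Let $d\ge2$ and $m\ge1$. For every sequence $(a_n)$ in $\Z^m$ and every norm on $\R^d$,
$$
\lambda(\cP_{d,m}(K))=\lambda(\cP_{d,m}^*)\in\{0,1\}.
$$
\end{theorem}

\noindent Indeed, the argument above uses only three facts: the measures are symmetric, they satisfy \eqref{equi}, and $\Gamma$ acts ergodically on the parameter space and preserves its measure. The first two are clear for the action $X\mapsto\gamma X$. For the third, split $X$ into its first row and its remaining rows. The multiples of almost every row are dense in $\T^m$, so the fibering argument preceding Lemma~\ref{l3} applies unchanged.

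\section{Proof of Theorem~\ref{t3}}

Let $d=1$ and write $R_N(\alpha,s):=\rho_N^\alpha([-s,s])$. Let $\beta=c/q$ with $c\in\Z$ and $q\in\N$. We first show that almost every $x\in\R$ has the following property. There are $M,r_0\in\N$ with $M\equiv1\pmod q$ such that
\begin{equation}\label{good}
\beta+Mx\in\cP_1\qquad\text{and}\qquad\beta+\frac xr,\ \ \beta+\frac{Mx}r\in\cP_1\quad\text{for all integers }r\ge r_0 .
\end{equation}
Condition \eqref{dini} forces $\cP_1$ to have positive measure. The map $x\mapsto(q+1)x$ is ergodic on $\T$, so for almost every $x$ the first requirement is met by some power $M$ of $q+1$. Next, for every $L>0$,
\begin{align*}
\sum_{r=1}^\infty\lambda\big(\{|x|\le L:\beta+x/r\notin\cP_1\}\big)
&=\sum_{r=1}^\infty r\,\lambda\big(\{|y|\le L/r:\beta+y\notin\cP_1\}\big)\\
&\le L^2\int_{\R\setminus\cP_1}\frac{d\alpha}{(\alpha-\beta)^2}<\infty .
\end{align*}
By the Borel--Cantelli lemma, for almost every $x$ we have $\beta+x/r\in\cP_1$ for all large $r$. After discarding countably many null sets, the same is true of every positive integer multiple of $x$. This gives \eqref{good}.

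Fix such an $x$, together with $M$ and $r_0$, and fix $s>0$. We shall show that $R_N(\beta+x,s)\to2s$. For $y\in\R$ and $t>0$, let $\cT_N(y,t)$ be the set of integer triples $(i,j,k)$ with $1\le i\ne j\le N$ such that
$$
k\equiv-c(a_i-a_j)\pmod q\qquad\text{and}\qquad|q(a_i-a_j)y-k|\le qt/N .
$$
The substitution $k=qp-c(a_i-a_j)$ shows that $\#\cT_N(y,t)=NR_N(\beta+y,t)$. Furthermore, if $r\in\N$ and $r\equiv1\pmod q$, then
\begin{equation}\label{bij}
(i,j,k)\in\cT_N(y/r,t/r)\quad\Longleftrightarrow\quad(i,j,rk)\in\cT_N(y,t).
\end{equation}

Let $Q$ be a product of distinct primes $\ell\equiv1\pmod q$, each larger than $M$ and $r_0$, and put
$$
V:=\sum_{r\mid Q}\frac{\mu(r)}r=\prod_{\ell\mid Q}\Big(1-\frac1\ell\Big),
$$
where $\mu$ is the M\"obius function. By Dirichlet's theorem the sum of $1/\ell$ over the primes $\ell\equiv1\pmod q$ diverges. Hence $Q$ can be chosen to make $V$ as small as we please. The sieve of Eratosthenes--Legendre and \eqref{bij} give
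$$
S_N(y,t):=\frac1N\,\#\{(i,j,k)\in\cT_N(y,t):\gcd(k,Q)=1\}=\sum_{r\mid Q}\mu(r)\,R_N\Big(\beta+\frac yr,\frac tr\Big).
$$
Every divisor $r>1$ of $Q$ exceeds $r_0$. So by \eqref{good}, as $N\to\infty$ with $Q$ fixed,
\begin{align*}
S_N(x,s)&=R_N(\beta+x,s)-2s+2sV+o(1),\\
S_N(Mx,Ms)&=2MsV+o(1).
\end{align*}
On the other hand $\gcd(M,Q)=1$, so \eqref{bij} with $r=M$ shows that
$$
0\le S_N(x,s)\le S_N(Mx,Ms).
$$
Combining these relations, we obtain
$$
\limsup_{N\to\infty}|R_N(\beta+x,s)-2s|\le2MsV .
$$
Since $M$ does not depend on $Q$, the right hand side can be made arbitrarily small. Therefore $\beta+x\in\cP_1$ for almost every $x$, and Theorem~\ref{t3} is proved. \eop

\noindent{\em Remark 2.\ } The sieve needs the points $\beta+x/r$ to lie in $\cP_1$ for all divisors $r>1$ of $Q$ at once. Positive measure alone does not guarantee this, and Problem~\ref{prob} remains open for $d=1$.

\end{document}
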